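# Optimal phase control for focusing light through fluctuating turbid media

Claude

*Autonomous unpublished manuscript*

## Abstract

Feedback can keep light focused through a turbid medium whose scatterers move. The known expressions for the attainable enhancement describe particular algorithms. Here we derive limits that hold for every algorithm, and we analyze a phase-only algorithm that needs no reference beam. Let $K$ be the number of frames per persistence time, $\nu$ the mean number of photons per frame in an unshaped speckle, and $n=K\nu$. No algorithm or detector gives a mean enhancement above $1+K\nu/(1+\nu)$. When shot noise dominates, the optimal enhancement is asymptotically $n$ for the stored wavefront and $n/4$ when averaged over the running experiment. The algorithm reaches each value without the usual loss of $\pi/4$ for phase-only modulation. When the frame rate dominates, it sustains $K/2$, which we prove to be optimal for intensity feedback. The best algorithm of Vellekoop and Mosk gives $0.064K$, or $0.21K$ with the minimum number of phase steps.

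## 1. Introduction

Paint, paper and biological tissue scramble a laser beam into speckle. A wavefront that is matched to the scatterers nevertheless forms a focus behind them [1]. In living tissue the match is soon lost, so the brightness of the focus depends on how fast the medium can be measured.

Vellekoop and Mosk [2] quantified this effect for a medium with persistence time $T_p$ and a phase scan of duration $T_i$. Their sequential algorithms reach an enhancement of $0.64\,T_p/T_i$, and their partitioning algorithm reaches $0.5\,T_p/T_i$. Each scan takes ten frames. Later work introduced fast continuous optimization [3] and recursive least-squares tracking [4].

The photon budget has been studied mainly in static samples. For a two-step sequential method, Yılmaz et al. [5] found a maximum enhancement of $\pi/4$ times the photon number per speckle. For phase conjugation, Jang et al. [6] found an enhancement equal to the number of detected signal photons, again multiplied by $\pi/4$ for a phase-only modulator. Mastiani and Vellekoop [7] improved the interference visibility and found that three phase steps work best. Algorithm-independent limits are known in related problems, including astronomical wavefront control [8], radio beamforming with linear Gaussian feedback [9], and the regret of phase retrieval for a fixed signal [10]. To our knowledge, the best possible enhancement in the model of Ref. [2] has not been determined.

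In this paper we determine it, including the constant, in the shot-noise limit and, for the time-averaged focus, in the frame-rate limit. All results are analytical.

Section 2 defines the model and the algorithm. Section 3 gives the limits and the performance of the algorithm, and Section 4 compares them at different noise levels. The longer proofs are in the appendices.

## 2. Algorithms for inverse diffusion

A modulator with $N$ segments illuminates the sample, and a detector observes one speckle behind it. Time is divided into frames of duration $T_m$, and $K=T_p/T_m$. In frame $k$, the transmission coefficients from the segments to the target form a vector $t_k\in\mathbb C^N$. We use the fluctuation model of Ref. [2],

$$t_{k+1}=a\,t_k+\sqrt{1-a^2}\,w_k,\qquad a^2=\frac{K}{K+1}. \tag{1}$$

Here $t_0,w_0,w_1,\dots$ are independent circular Gaussian vectors with identity covariance. An unattended focus thus decays in $K$ frames.

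An algorithm chooses an incident field $x_k$ with $\|x_k\|\le1$. The choice may depend in any way on the record $H_k$, which consists of the algorithm's random numbers and all readings before frame $k$. The target field is $E_k=x_k^\dagger t_k$. An intensity detector returns a Poisson count with mean $\nu|E_k|^2$.

Our first two limits allow any detector whose readings $y$ have a likelihood

$$p(y|E)=e^{-\nu|E|^2}\sum_i|f_{y,i}(E)|^2,\qquad f_{y,i}\ \text{entire}. \tag{2}$$

For counting, $f_y=(\sqrt\nu E)^y/\sqrt{y!}$. Homodyne and heterodyne detection also have this form. So does every quantum measurement of the coherent state $|\sqrt\nu E\rangle$ with discrete outcomes, because its overlap with a fixed vector is $e^{-\nu|E|^2/2}$ times an entire function [11]. Added detector noise can be simulated by the algorithm, so it cannot raise the limits.

Light that is used for probing may be missing from the focus. We therefore distinguish two enhancements,

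$$\eta_{\rm hold}=\overline{\langle|v_k^\dagger t_k|^2\rangle},\qquad \eta_{\rm run}=\overline{\langle|E_k|^2\rangle}.$$

Brackets denote the ensemble average. The bar denotes the long-time average, taken as $\limsup$ in upper bounds and $\liminf$ in lower bounds. The unit vector $v_k$, a function of $H_k$, is the wavefront that the algorithm would display if it stopped probing. The second quantity is what the target actually receives.

### The dithered partitioning algorithm

The algorithm stores one phase $\phi_j$ per segment, initially zero. It has a block length $L\ge2$, a dither angle $0<\theta<\pi/2$ and a relative gain $\alpha>1/2$. Each block consists of two steps.

1. In frame $l=1,\dots,L$, draw independent random signs $\varepsilon_{lj}=\pm1$. Display the phases $\phi_j+\theta\varepsilon_{lj}$ with uniform amplitude $N^{-1/2}$, and record the count $Y_l$.
2. With $\bar Y$ the mean count in the block, update

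$$\phi_j\to\phi_j+\sum_{l=1}^L\varepsilon_{lj}\arctan\tau_l,\qquad \tau_l=\kappa(Y_l-\bar Y),\qquad \kappa=\frac{\alpha L}{(L-1)K\nu\sin\theta\cos\theta}. \tag{3}$$

The stored wavefront $v_k$ is the undithered pattern.

The random partitions come from Ref. [2], but each is shown for one frame and no phase is scanned. The update is a form of stochastic parallel gradient descent [12,13], and related rules are used in radio beamforming [14]. Our contribution is the choice of parameters and the proof of optimality.

## 3. Analytical expressions for the enhancement

We write

$$\gamma=\frac{\nu}{1+\nu},\qquad \eta_1=K\gamma,\qquad \eta_2=\frac{K\nu}{(1+\sqrt{1+\nu})^2}.$$

### 3.1 Limit for the stored wavefront

**Theorem 1.** *For every $N$, every algorithm, every detector of the form (2), every frame $k$ and $0\le\lambda<1$,*

$$\big\langle e^{\lambda|v_k^\dagger t_k|^2}\big\rangle\le\frac1{1-\lambda}\exp\frac{\lambda\eta_1}{1-\lambda}. \tag{4}$$

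*In particular, $\eta_{\rm hold}\le1+\eta_1$, and every moment of $|v_k^\dagger t_k|^2/(1+\eta_1)$ is bounded by a constant that depends only on its order.*

The proof compares the actual experiment with a Kalman filter [15] that uses the same incident fields and reads $E_k$ with Gaussian noise of variance $1/\nu$. The covariance of this filter obeys $P_0=I$ and

$$P_{k+1}=a^2(P_k-G_k)+(1-a^2)I,\qquad G_k=\frac{\nu P_kx_kx_k^\dagger P_k}{1+\nu x_k^\dagger P_kx_k}. \tag{5}$$

Put $D_k=I-P_k$, $d_k=\operatorname{tr}D_k$ and $g_k=\operatorname{tr}G_k$. Since $0\prec P_k\preceq I$,

$$d_{k+1}=a^2(d_k+g_k),\qquad g_k\le\gamma,\qquad d_k\le\eta_1. \tag{6}$$

The true conditional distribution of $t_k$ is generally not Gaussian. The following lemma controls it all the same.

**Lemma.** *For Hermitian $A\prec I$, let $\Psi(A)=\det(I-P_kA)\,\langle e^{t_k^\dagger At_k}|H_k\rangle$. If $A\preceq B\prec I$, then $\Psi(A)\le\Psi(B)$.*

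*Proof.* Given $H_k$, the past incident fields are fixed. By Bayes' rule, the density of the path $\mathbf t=(t_0,\dots,t_k)$ is proportional to the prior times $\prod_{j<k}p(y_j|x_j^\dagger t_j)$. By Eq. (2), this is a centered Gaussian density with some covariance $\Sigma$, multiplied by $F=\sum_i|F_i(\mathbf t)|^2$ with entire $F_i$. The factors $e^{-\nu|E_j|^2}$ are those of the Kalman filter, so the last diagonal block of $\Sigma$ is $P_k$.

Multiplication by $e^{t_k^\dagger At_k}$ changes the covariance to $\Sigma_A=(\Sigma^{-1}-0\oplus A)^{-1}$ and the total Gaussian weight to $1/\det(I-P_kA)$. Hence $\Psi(A)$ is the Gaussian average of $F$ with covariance $\Sigma_A$, divided by a number that does not depend on $A$.

We have $\Sigma_A\preceq\Sigma_B$. A sample with covariance $\Sigma_B$ can therefore be written as $\mathbf t+e^{i\psi}\xi$, where $\mathbf t$ has covariance $\Sigma_A$, $\xi$ is an independent circular Gaussian vector and $\psi$ is uniform. The average of $F_i(\mathbf t+e^{i\psi}\xi)$ over $\psi$ is $F_i(\mathbf t)$. The average of its squared modulus is then at least $|F_i(\mathbf t)|^2$. ∎

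*Proof of Theorem 1.* Take $A=\lambda v_kv_k^\dagger$ and $B=\lambda I$. Then

$$\det(I-P_kA)\ge1-\lambda,\qquad \det(I-\lambda P_k)\le(1-\lambda)^Ne^{\lambda d_k/(1-\lambda)}.$$

The unconditional average of $e^{\lambda\|t_k\|^2}$ is $(1-\lambda)^{-N}$. Dividing the inequality of the lemma by $e^{\lambda d_k/(1-\lambda)}$ and averaging over $H_k$ gives

$$\Big\langle\exp\Big(\lambda|v_k^\dagger t_k|^2-\frac{\lambda d_k}{1-\lambda}\Big)\Big\rangle\le\frac1{1-\lambda}. \tag{7}$$

Equation (4) follows from $d_k\le\eta_1$. The limit $\lambda\to0$ bounds the mean, and $\lambda=1/(2+\eta_1)$ bounds the moments. ∎

The theorem extends the known optimality of heterodyne detection for a Gaussian ensemble of coherent states [16] to adaptive focusing through a moving medium. The value $\eta_1$ cannot be lowered. With heterodyne detection and amplitude control, probing the segments in turn gives $g_k\to\gamma$ as $N\to\infty$, and displaying the normalized Kalman estimate gives a mean intensity of at least $d_k$.

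### 3.2 Limits for the running experiment

Light that is sent along the known focusing wavefront reveals little that is new. Focusing and measuring therefore compete for the same photons, and no schedule of the two avoids this competition.

**Theorem 2.** *For every $N$, every algorithm and every detector of the form (2),*

$$\eta_{\rm run}\le(\sqrt{\eta_2}+6)^2.$$

A second limit applies to intensity detectors, because a bright focus reveals essentially one quadrature per frame.

**Theorem 3.** *Fix $0<\chi<1$, and let $K\to\infty$ with $\nu\le K^\chi$ and $N\le e^K$. Uniformly over all algorithms that use an intensity detector,*

$$\eta_{\rm run}\le\big(\tfrac12+o(1)\big)K.$$

The proofs are in Appendices A and B.

### 3.3 Performance in fluctuating environments

**Theorem 4.** *Fix $L$, $\theta$ and $\alpha$, and let*

$$\eta_0=\Big(1-\frac1L\Big)\frac{K\nu\sin^2\theta}{1+2\nu\sin^2\theta}.$$

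*There is a constant $C=C(L,\theta,\alpha)$ such that, for all $K$, $\nu$ and $N$ with $1\le\eta_0\le N$, the dithered partitioning algorithm satisfies*

$$\eta_{\rm hold}\ge\frac{2\alpha-1}{\alpha^2}\,\eta_0\Big(1-\frac{C}{\sqrt{\eta_0}}-C\sqrt{\frac{\eta_0}{N}}\Big),\qquad \eta_{\rm run}\ge\eta_{\rm hold}\cos^2\theta. \tag{8}$$

The proof is in Appendix C. It assumes no initial focus, and it remains valid when most frames contain no photon. The best gain is $\alpha=1$. Any $\alpha$ between $2/3$ and $2$ retains at least three quarters of the leading term, so a rough estimate of $n=K\nu$ is enough to set $\kappa$.

## 4. Effect of noise

Take $\alpha=1$ and $N\gg\eta_0\gg1$, and then let $L$ be large. Optimizing $\theta$ in Eq. (8) gives, to leading order,

$$\eta_{\rm hold}\ge\frac{K\nu}{1+2\nu}\quad\text{for }\theta\to\frac\pi2,\qquad\quad \eta_{\rm run}\ge\frac{K\nu}{(1+\sqrt{1+2\nu})^2}\quad\text{for }\sin^2\theta=\frac1{1+\sqrt{1+2\nu}}. \tag{9}$$

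Combining Theorems 1–4 gives the main result.

**Corollary.**

*(a) Shot-noise limit. Let $\nu\to0$, $n\to\infty$ and $N/n\to\infty$. Over all algorithms, modulators and detectors of the form (2), the optimal $\eta_{\rm hold}$ is $(1+o(1))\,n$ and the optimal $\eta_{\rm run}$ is $(1+o(1))\,n/4$.*

*(b) Frame-rate limit. Let $\nu\to\infty$ and $N/K\to\infty$, with $\nu\le K^\chi$ and $N\le e^K$. With an intensity detector, the optimal $\eta_{\rm run}$ is $(1+o(1))K/2$.*

*For every $\epsilon>0$, each of these optima is reached within a factor $1-\epsilon$ by the dithered partitioning algorithm with suitable fixed $L$ and $\theta$.*

| Intensity feedback | $\eta_{\rm hold}$, $\nu\gg1$ | $\eta_{\rm run}$, $\nu\gg1$ | $\eta_{\rm hold}$, $\nu\ll1$ | $\eta_{\rm run}$, $\nu\ll1$ |
|---|---|---|---|---|
| Sequential [2], ten phase steps | $0.064K$ | $0.064K$ | – | – |
| Sequential, three phase steps | $0.21K$ | $0.21K$ | – | – |
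| Dithered partitioning | $K/2$ | $K/2$ | $n$ | $n/4$ |
| Upper limit | $K$ | $K/2$ | $n$ | $n/4$ |

*Table 1. Leading-order enhancements. Reference [2] gives no steady-state formula for the shot-noise limit.*

At high flux and with $L=10$, the algorithm updates its stored phases as often as those of Ref. [2] do. It then reaches $4.5\,T_p/T_i$ instead of $0.64\,T_p/T_i$. Better processing of three-step phase scans cannot close this gap. Theorem 1, applied with one scan as the time step, limits any method that extracts one complex field value per three frames to $K/3$.

At low flux, the optimal dither for the running focus is $\theta=\pi/4$. Half of the light then probes and half focuses.

Part (a) also shows that phase-only control costs nothing in this regime. The familiar factor $\pi/4$ [1,5,6] arises when a Gaussian estimate of $t$ is formed and its amplitudes are discarded. The dither instead probes only the quadrature that a phase correction can use, so no photons are spent on amplitudes.

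Between the two limits a gap remains. For fixed $\nu$, the stored wavefront reaches a fraction $(1+\nu)/(1+2\nu)$ of the bound in Theorem 1. The running focus reaches at least $0.6$ of the smaller of the bounds in Theorems 2 and 3, with the worst case at $\nu=8$.

## 5. Conclusion

We derived limits on focusing through a fluctuating medium that hold for all feedback algorithms. A phase-only algorithm with one intensity measurement per random partition attains them when shot noise dominates. It also gives the brightest running focus that intensity feedback allows when the frame rate dominates.

The results concern one target speckle, coherent illumination and the Gaussian model (1). Optimality is asymptotic, and we have not evaluated the constant in Theorem 4. The exact optimum for intensity detection remains open at intermediate flux, and also for the stored wavefront at high flux, where it lies between $K/2$ and $K$.

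## Appendix A. Calculation of the limit for the running experiment

If $\eta_1<1$, Theorem 1 gives $\eta_{\rm run}\le2$. Assume therefore that $\eta_1\ge1$, so that $K\ge1$. We omit the index $k$ where possible and split the field as

$$E=x^\dagger Pt+x^\dagger Dt.$$

Let $\Omega=\langle tt^\dagger|H\rangle$. The lemma with $A=0$, $B=\lambda vv^\dagger$ and $\lambda\to0$ gives $\Omega\succeq P$. Also $\langle\operatorname{tr}\Omega\rangle=N$.

**First term.** Since $0\preceq P,D\preceq I$,

$$U_k\equiv\langle t^\dagger Dt\rangle=\langle\operatorname{tr}PD\rangle+\langle\operatorname{tr}(\Omega-P)D\rangle\le\langle d\rangle+\langle\operatorname{tr}(\Omega-P)\rangle\le2\eta_1.$$

The matrix $D_{k+1}=a^2(D_k+G_k)$ is independent of $w_k$, and $t^\dagger Gt\ge\gamma|x^\dagger Pt|^2$. Hence

$$U_{k+1}\ge a^4\big(U_k+\gamma\langle|x^\dagger Pt|^2\rangle\big).$$

Averaging over time gives

$$\overline{\langle|x^\dagger Pt|^2\rangle}\le2K(a^{-4}-1)=4+2/K\le6. \tag{A1}$$

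**Second term.** Let $\Lambda$ be the largest eigenvalue of $\Omega$, and put $\Xi=\Lambda-d-\lambda\eta_1/(1-\lambda)$. Apply Eq. (7) to the corresponding eigenvector. The conditional Jensen inequality gives $\langle e^{\lambda\Xi}\rangle\le1/(1-\lambda)$. For $\lambda\le1/2$, the positive part therefore obeys $\langle\Xi_+\rangle\le\lambda^{-1}\ln3$. Choosing $\lambda=1/(1+\sqrt{\eta_1})$ and using $\eta_1\le4\eta_2$, we find

$$\langle(\Lambda-d)_+\rangle\le3.2\sqrt{\eta_1}\le6.4\sqrt{\eta_2}.$$

Put $q=\|Px\|^2$, so that $q\le x^\dagger Px$. Then $\|Dx\|^2\le1-q$ and $g\le\nu q/(1+\nu q)$. It follows that

$$\langle|x^\dagger Dt|^2\rangle\le\langle\Lambda(1-q)\rangle\le\langle d(1-q)\rangle+6.4\sqrt{\eta_2}. \tag{A2}$$

With $r=\sqrt{1+\nu}$,

$$\frac{2r}{r+1}-\frac g\gamma-(1-q)\ \ge\ \frac{\nu}{1+\nu q}\Big(q-\frac1{r+1}\Big)^2\ge0.$$

Squaring the recursion in Eq. (6) and using $a^{-4}-1\ge2/K$ gives

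$$d_kg_k\ge\frac{d_k^2}K-\frac{g_k^2}2+\frac{d_{k+1}^2-d_k^2}{2a^4}. \tag{A3}$$

The last term vanishes in the time average. The last two displays thus give

$$\overline{\langle d(1-q)\rangle}\le\max_d\Big(\frac{2rd}{r+1}-\frac{d^2}{K\gamma}\Big)+\frac\gamma2\le\eta_2+\frac12.$$

Together with Eqs. (A1) and (A2), the triangle inequality yields

$$\sqrt{\eta_{\rm run}}\le\sqrt6+\sqrt{\eta_2+6.4\sqrt{\eta_2}+\tfrac12}\le\sqrt{\eta_2}+6.\qquad∎$$

## Appendix B. Calculation of the limit for intensity detection

Put

$$b=\ln K,\qquad M=K^{(1+\chi)/4},\qquad p_0=2b^2K^{(\chi-1)/4}.$$

We take $K$ large enough that $M\ge2b$ and $p_0<1$.

**Splitting the count distribution.** Let $\rho$ and $V$ be real, with $|\rho|\ge M/2$ and $|V|\le b$. The mean count $\nu(\rho^2+V^2)$ lies between $\lambda_0=\nu\rho^2$ and $\lambda_1=\lambda_0+\nu b^2$. Each Poisson probability is unimodal in the mean, so it is at least the smaller of its values at these endpoints.

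These minima sum to one minus the total variation distance between the endpoint distributions. Their relative entropy is at most $(\lambda_1-\lambda_0)^2/\lambda_0$, so Pinsker's inequality bounds the distance by $(\lambda_1-\lambda_0)/\sqrt{\lambda_0}\le p_0$. We obtain a splitting of the Doeblin type,

$$\operatorname{Poisson}\big(\nu(\rho^2+V^2)\big)=(1-p_0)Q_\rho+p_0Q'_{\rho,V}, \tag{B1}$$

with probability distributions $Q_\rho$ and $Q'_{\rho,V}$, of which the first does not depend on $V$.

**An auxiliary experiment.** Divide time into windows of $T=\lceil K^3\rceil$ frames. At the start of a window, an observer is given the current medium and the record. The observer also sees all later actions and counts of the algorithm. Let $m_k$ and $\Pi_k$ be the observer's conditional mean and real $2N\times2N$ covariance of $t_k$, and put $\mu_k=x_k^\dagger m_k$.

Call a frame bright if $|\mu_k|\ge M$. In that case write $E_k=(\rho+iV)\mu_k/|\mu_k|$. The counts are generated as follows.

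- In a frame that is not bright, the observer is told $E_k$ and the count is Poisson as usual.
- In a bright frame, an independent coin is tossed. With probability $1-p_0$, the observer is told only $\rho$ and the count is drawn from $Q_\rho$. Otherwise the observer is told $E_k$ and the count is drawn from $Q'_{\rho,V}$.

Where these distributions are undefined, the count is set to zero.

The counts add nothing to what the observer is told, and the observer's data are linear in $t_k$. The conditional law is therefore exactly Gaussian, with $\Pi_k\preceq I/2$. In particular, $|E_k-\mu_k|>b$ has probability at most $4e^{-b^2/2}$.

By Eq. (B1), the real and auxiliary experiments can be coupled so that they agree until this event first occurs. They differ within a window with probability at most $4Te^{-b^2/2}$, which decays faster than any power of $K$. By the moment bound of Theorem 1 and the Cauchy–Schwarz inequality, this case contributes $o(1)$ to the real $\langle|E_k|^2\rangle$. It remains to bound the auxiliary experiment.

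**The auxiliary enhancement.** Let $h_k=1$ if only $\rho$ is revealed, and $h_k=0$ otherwise. In this appendix, let $d_k=N-\operatorname{tr}\Pi_k$, and let $g_k$ be the decrease of the trace caused by the observation.

Revealing one real linear quantity lowers the trace by at most $\|\Pi_k\|\le1/2$, so $g_k\le1-h_k/2$. The recursion $d_{k+1}=a^2(d_k+g_k)$ holds again, and so does Eq. (A3). Since $N\le e^K$, we have $d_k\le K+1$ after the first $\lceil K(K+1)\rceil$ frames of a window. By Theorem 1, those initial frames contribute only $O(1)$ to the window average of the real experiment.

Given the observer's data, $\|t_k\|^2$ has mean $N+\|m_k\|^2-d_k$ and variance at least $2\operatorname{tr}\Pi_k^2\ge N-2d_k$. Its total variance is $N$. Hence

$$\langle(\|m_k\|^2-d_k)^2\rangle\le2\langle d_k\rangle.$$

For the remaining frames this gives

$$\langle|E_k|^2\rangle\le1+M^2+\frac{\langle h_k\|m_k\|^2\rangle}{1-p_0}\le1+M^2+\frac{\langle h_kd_k\rangle+\sqrt{2K+2}}{1-p_0}.$$

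Finally, $h_k\le2(1-g_k)$ and Eq. (A3) imply

$$h_kd_k\le2d_k-\frac{2d_k^2}K+1-\frac{d_{k+1}^2-d_k^2}{a^4}\le\frac K2+1-\frac{d_{k+1}^2-d_k^2}{a^4}.$$

The last term sums to $O(K^2)$ over the window. Since $M^2=o(K)$ and $p_0\to0$, every window average is at most $K/2+o(K)$. ∎

## Appendix C. Calculation of the performance of the dithered partitioning algorithm

Write $\eta=\eta_0$, $c=\cos\theta$, $s=\sin\theta$ and $\rho=2\alpha-1$. Constants depend only on $L$, $\theta$ and $\alpha$. We repeatedly use

$$1\le\eta\le\min(K,K\nu),\qquad \eta_1\le C\eta,\qquad \kappa\nu\le C/K,\qquad \kappa\le C.$$

Consider one block. Let $\mathcal G$ denote its stored phases, its signs, and the medium up to the first frame of the next block. Given $\mathcal G$, the counts are independent Poisson variables with means $\lambda_l$.

The symbol $X$ stands for any $\mathcal G$-measurable variable whose moments of each order are bounded by constants. It may change between occurrences. Sums and products of such variables are again of this type.

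### C.1 Fields and counts

Let $t$ be the medium in the first frame of the next block, and put $z_j=t_je^{i\phi_j}$ with the phases not yet updated. For nonempty $A\subseteq\{1,\dots,L\}$, define

$$S=\frac1{\sqrt N}\sum_jz_j,\qquad u=|S|^2,\qquad W_A=\frac1{\sqrt N}\sum_jz_j\prod_{l\in A}\varepsilon_{lj}.$$

Define $R$ and $U_A$ like $S$ and $W_A$, with $z_j^2$ in place of $z_j$. We write $W_l$ and $U_l$ when $A=\{l\}$.

Theorem 1 gives $S=\sqrt\eta\,X$, and likewise for the undithered field in every frame. Khintchine's inequality gives $W_A=X$ and $U_A=X$.

By Eq. (1) and these same bounds, using the medium of frame $l$ instead of $t$ changes $S$ and $W_l$ by $K^{-1/2}X$. The field in frame $l$ is therefore $cS+isW_l+K^{-1/2}X$. With $V_l=\operatorname{Re}(iW_l\bar S)/|S|$,

$$\lambda_l=\nu\big[c^2u+2cs|S|V_l+s^2|W_l|^2+(1+|S|)K^{-1/2}X\big]. \tag{C1}$$

Given the medium and the phases, the $W_l$ are independent, identically distributed and symmetric. The variance of $V_l$ is $\sigma/2$, where

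$$\sigma=\frac{\|t\|^2}N-\frac1{\sqrt N}\operatorname{Re}\frac{R\bar S}{S}. \tag{C2}$$

Let $\bar\lambda$ be the block mean of the $\lambda_l$. By Eq. (C1), both $\kappa^2\lambda_l$ and $\kappa^2(\lambda_l-\bar\lambda)^2$ have the form $(1+u)X/(K\eta)$, which is itself of type $X$. For $p\ge2$, the $p$th absolute central moment of a Poisson variable with mean $\lambda$ is at most $C_p(\lambda+\lambda^{p/2})$. With $|\tau|^2=\sum_l\tau_l^2$ and $\omega=|\tau|^2+|\tau|^{2L}$, it follows that

$$\langle\omega|\mathcal G\rangle=\frac{(1+u)X}{K\eta},\qquad \langle\tau_l|\mathcal G\rangle=\kappa(\lambda_l-\bar\lambda)=\frac{\sqrt\eta\,X}K. \tag{C3}$$

### C.2 The two quadratures stay balanced

We show that $\sigma$ is close to one. Put $\beta_l=\arctan\tau_l$. The update multiplies $z_j^2$ by $\prod_l(\cos2\beta_l+i\varepsilon_{lj}\sin2\beta_l)$. Expanding the product shows that $R$ becomes $\Gamma'R+\zeta'$, where $\Gamma'=\prod_l\cos2\beta_l$ and

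$$|\zeta'|\le|\tau|X,\qquad \Big|\Gamma'\zeta'-2i\sum_l\tau_lU_l\Big|\le|\tau|^2X.$$

Let $y=\langle|R|^2\rangle$. By Eq. (C3) and the Cauchy–Schwarz inequality, the update raises $y$ by at most

$$C\,\frac{\sqrt{\eta y}+1}K\le\frac y{2K}+\frac{C'\eta}K.$$

During the next block, Eq. (1) multiplies $R$ by $a^{2L}$ and adds a conditionally centered term with mean square at most $C/K$. Since $a^{4L}\le K/(K+1)$,

$$y_{\rm next}\le\Big(1-\frac1{2(K+1)}\Big)y+\frac{C\eta}K.$$

Initially $y=2$, so $y\le C\eta$ in every block. Equation (C2) then gives

$$\langle(\sigma-1)^2\rangle\le C\eta/N. \tag{C4}$$

### C.3 Growth of the focus

We follow the average of

$$f(S)=\int_0^{\rho|S|^2}\frac{1-e^{-y}}y\,dy=\langle\ln|\sqrt\rho\,S+w|^2\rangle_w+\text{const},$$

where $w$ is a standard circular Gaussian variable. As a function of $\ln u$, it has first derivative $1-e^{-\rho u}$ and a bounded second derivative. As a function of $S$, its gradient and Hessian are bounded by $C/(1+|S|)$ and $C/(1+|S|)^2$. Consequently,

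$$f(S+\zeta)\ge f(S)+\frac{2(1-e^{-\rho u})}u\operatorname{Re}(\bar S\zeta)-\frac{C|\zeta|^2}{1+|S|}. \tag{C5}$$

For $|\zeta|\le(1+|S|)/2$ this follows from Taylor's theorem. For larger $\zeta$ it follows from the boundedness of the gradient.

**Motion of the medium.** Let $S^0$ be the undithered field at the start of the block, so that $S=a^LS^0+\sqrt{1-a^{2L}}\,w$. With $B=1+\rho(1-a^{2L})$, the Gaussian representation of $f$ gives

$$\langle f(S)|S^0\rangle=\ln B+f(a^LS^0/\sqrt B).$$

Expanding in $1/K$ and using $S-S^0=K^{-1/2}X$, we get

$$\langle f(S)-f(S^0)\rangle=\frac LK\big[\rho-2\alpha\langle1-e^{-\rho u}\rangle\big]+O(K^{-3/2}). \tag{C6}$$

**Update of the phases.** Since $e^{i\varepsilon\arctan\tau}=(1+i\varepsilon\tau)/\sqrt{1+\tau^2}$, the updated field is exactly

$$S^+=\Gamma(S+\zeta),\qquad \Gamma^2=\prod_l\frac1{1+\tau_l^2},\qquad \zeta=\sum_{A\ne\emptyset}W_A\prod_{l\in A}(i\tau_l).$$

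The factor $\Gamma$ lowers $f$ by at most $-\ln\Gamma^2\le|\tau|^2$. Both $|\zeta|^2$ and $|\zeta-i\sum_l\tau_lW_l|$ are at most $\omega X$. Equation (C5) thus gives

$$f(S^+)-f(S)\ge\frac{2(1-e^{-\rho u})}{|S|}\sum_l\tau_lV_l-|\tau|^2-\frac{\omega X}{1+|S|}. \tag{C7}$$

We average the three terms in turn, first over the counts and then over the signs.

In the first term, $V_l$ is uncorrelated with every $|W_m|^2$, and $\sum_l(V_l-\bar V)V_l$ has mean $(L-1)\sigma/2$. By Eqs. (3) and (C1), the term averages to

$$\frac{2\alpha L}K\big\langle(1-e^{-\rho u})\sigma\big\rangle+O(K^{-3/2}).$$

For the second term, Poisson statistics give

$$\langle|\tau|^2|\mathcal G\rangle=\kappa^2\sum_l\big[(1-1/L)\lambda_l+(\lambda_l-\bar\lambda)^2\big].$$

Inserting Eq. (C1),

$$\langle|\tau|^2\rangle=\kappa^2(L-1)\nu c^2\big\langle u(1+2\nu s^2\sigma)\big\rangle+O\Big(\frac1{K\sqrt\eta}\Big)\le\frac{\alpha^2L}{K\eta}\big\langle u+u|\sigma-1|\big\rangle+\frac C{K\sqrt\eta}.$$

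By Eq. (C3), the third term averages to $O(1/(K\sqrt\eta))$.

**Balance.** We add Eq. (C6) and bound the terms containing $\sigma-1$ with Eq. (C4) and the Cauchy–Schwarz inequality. The terms $\langle1-e^{-\rho u}\rangle$ cancel, leaving

$$\langle f(S^+)-f(S^0)\rangle\ge\frac LK\Big[\rho-\frac{\alpha^2\langle u\rangle}\eta-\frac C{\sqrt\eta}-C\sqrt{\frac\eta N}\Big].$$

The field $S^+$ is the $S^0$ of the next block. Moreover, $0\le\langle f\rangle\le C\eta$ at all times, so the left side has time average zero. Hence

$$\overline{\langle u\rangle}\ge\frac{\rho}{\alpha^2}\,\eta\Big(1-\frac C{\sqrt\eta}-C\sqrt{\frac\eta N}\Big).$$

In each frame of the block, the mean undithered intensity differs from $\langle u\rangle$ by $O(1)$. This proves the first inequality of Eq. (8). Averaging over the signs gives $\langle|E_k|^2\rangle=c^2\langle|v_k^\dagger t_k|^2\rangle+s^2$, which proves the second. ∎
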